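\documentclass{article}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath}
\usepackage{microtype}

\title{Bounding progression-free sets in $\Z_p^n$ by counting square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle
\begin{abstract}
We give a short counting proof that, for an odd prime $p$, a progression-free subset of $\Z_p^n$ has at most $6p^{cn}$ elements, where $c:=1-\frac{1}{18\log p}$. The proof uses no rank of a matrix or tensor. It rests on the fact that an element of a field has at most two square roots.
\end{abstract}

\section*{Introduction}
A set $A\subseteq\Z_p^n$, with $p$ an odd prime, is called \emph{progression-free} if it has no three distinct elements $a,b,b'$ with $b+b'=2a$. Meshulam \cite{Meshulam} bounded the size of such a set by $O(p^n/n)$, and Bateman and Katz \cite{Bateman} improved this for $p=3$. Building on work of Croot, Lev and Pach \cite{CLP}, Ellenberg and Gijswijt \cite{EG} independently obtained an exponential saving. We reprove their theorem in the form stated by Gijswijt \cite{Gijswijt}.

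Besides a count of monomials, the earlier proofs each need a rank or elimination argument. In \cite{EG,Gijswijt} one finds a low-degree polynomial $P$ that is nonzero at many of the points $2a$, and estimates the rank of the matrix $(P(a+b))_{a,b\in A}$ in two ways. Tao \cite{Tao} decomposes a tensor into slices and proves that a diagonal tensor has full slice rank. Petrov \cite{Petrov} takes three subspaces of the group algebra with zero product, and uses Gaussian elimination to find members whose supports meet in exactly one point.

Here that step is replaced by the pigeonhole principle. An element of the group algebra supported on $A$ is determined by its square, up to $|A|$ signs. If $A$ is large, we find too many such elements with too few squares.

\begin{remark}
The closest earlier work is Petrov's \cite{Petrov}. From it we take the group algebra, its basis of nilpotent monomials (a device going back to Olson \cite{Olson}), and the idea of reading off coefficients in a product of high-order elements supported on $A$. The degree thresholds are those of \cite{EG,Gijswijt}, and Lemma~\ref{count} is the standard Chernoff estimate. Lovett \cite{Lovett} showed that a count can replace Tao's lemma on diagonal tensors, at the cost of a constant factor. His argument starts from the slice decomposition and proves subadditivity and monotonicity of analytic rank. What is new here, as far as we know, is to square a single element and count square roots, which makes all of these tools unnecessary.
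\end{remark}

\section*{Main theorem}
Fix an odd prime $p$ and an integer $n\geq1$. Logarithms are natural. Let $E:=\{0,1,\ldots,p-1\}^n$, write $|\alpha|:=\alpha_1+\cdots+\alpha_n$ for $\alpha\in E$, and put
$$
d:=\tfrac13(p-1)n,\qquad M:=\bigl|\{\alpha\in E: |\alpha|\leq d\}\bigr|.
$$
Replacing every $\alpha_i$ by $p-1-\alpha_i$ shows that $M$ is also the number of $\alpha\in E$ with $|\alpha|\geq 2d$.

We work in the group algebra
$$
R:=\F_p[x_1,\ldots,x_n]/(x_1^p-1,\ldots,x_n^p-1).
$$
The monomials $x^a:=x_1^{a_1}\cdots x_n^{a_n}$ with $a\in\Z_p^n$ form a basis of $R$, and $x^ax^b=x^{a+b}$. Put $y_i:=x_i-1$, so that $y_i^p=x_i^p-1=0$. Substituting $x_i=1+y_i$ shows that the $p^n$ monomials $y^\alpha$ with $\alpha\in E$ span $R$, so they form a second basis. The product $y^\alpha y^\beta$ equals $y^{\alpha+\beta}$ if $\alpha+\beta\in E$, and is zero otherwise.

\begin{lemma}\label{count}
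We have $M\leq (pe^{-1/18})^n$.
\end{lemma}
\begin{proof}
By convexity, $2^{-s}\leq 1-s/2$ for $0\leq s\leq 1$. Summing over $s=\frac{j}{p-1}$ for $j=0,\ldots,p-1$ gives $\sum_j2^{-j/(p-1)}\leq \frac34p$. Therefore
$$
M\cdot 2^{-n/3}\leq\sum_{\alpha\in E}2^{-|\alpha|/(p-1)}=\Bigl(\sum_{j=0}^{p-1}2^{-j/(p-1)}\Bigr)^n\leq\bigl(\tfrac34p\bigr)^n.
$$
Finally, $\frac34\cdot2^{1/3}<0.945<e^{-1/18}$.
\end{proof}

\begin{theorem}[Main theorem]\label{main}
Every progression-free set $A\subseteq\Z_p^n$ satisfies $|A|\leq 6M\leq 6p^{cn}$, where $c:=1-\frac1{18\log p}$.
\end{theorem}
\begin{proof}
Let $W$ be the set of elements $f=\sum_{a\in A}f_ax^a$ of $R$, with $f_a\in\F_p$, whose expansion in the second basis involves only monomials $y^\alpha$ with $|\alpha|>d$. This imposes $M$ homogeneous linear equations on the $|A|$ coefficients $f_a$, so $|W|\geq p^{|A|-M}$.

For $f\in W$, the square $f^2$ involves only monomials $y^\alpha$ with $|\alpha|>2d$. There are at most $M$ of these, so the elements of $W$ have at most $p^M$ different squares.

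Now expand $f^2$ in the first basis. For $a,b,b'\in A$, the equation $b+b'=2a$ forces two of the three to coincide, and hence all three, as $p$ is odd. So for each $a\in A$ the coefficient of $x^{2a}$ in $f^2$ is $f_a^2$. Thus $f^2$ determines every $f_a$ up to sign, and at most $2^{|A|}$ elements of $W$ have the same square. Altogether,
$$
p^{|A|-M}\leq |W|\leq 2^{|A|}\,p^M.
$$
Since $p\geq3$, we have $2\leq p^{2/3}$. Hence $|A|-M\leq\frac23|A|+M$, that is, $|A|\leq 6M$. The second inequality is Lemma~\ref{count}, because $p^c=pe^{-1/18}$.
\end{proof}

\begin{remark}\label{sharp}
The argument also gives the sharper exponent of \cite{EG}, and the usual product trick removes the factor $6$. For any $0<t\leq1$ we have $Mt^d\leq\sum_{\alpha\in E}t^{|\alpha|}=(1+t+\cdots+t^{p-1})^n$. Hence $|A|\leq6\kappa_p^n$, where
$$
\kappa_p:=\min_{0<t\leq1}t^{-(p-1)/3}(1+t+\cdots+t^{p-1}),
$$
and the choice $t=2^{-1/(p-1)}$ made in Lemma~\ref{count} shows that $\kappa_p<p^c$. The Cartesian power $A^k\subseteq\Z_p^{kn}$ is again progression-free, so $|A|^k\leq6\kappa_p^{kn}$. Taking $k$th roots and letting $k\to\infty$ yields $|A|\leq\kappa_p^n<p^{cn}$.
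\end{remark}

When $p=3$, three distinct points form a progression precisely when they are collinear, so the progression-free sets are the affine caps. As $3e^{-1/18}<2.84$, Theorem~\ref{main} bounds their size by $6\cdot2.84^n$. Taking $t=(\sqrt{33}-1)/8$ in Remark~\ref{sharp} gives $\kappa_3<2.756$, which recovers the bound of \cite{EG}.

\begin{corollary}
An affine cap in $\F_3^n$ has fewer than $2.756^n$ points.
\end{corollary}

\end{document}
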